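\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\bist}{\mathsf{b}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A heat kernel proof of the sharp gradient estimate and its rigidity for Green functions on $\RCD(0,N)$ spaces}
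\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the Green function of a non-parabolic $\RCD(0,N)$ space, $N>2$, and let $x$ be a point of finite volume density $\nu_x$. Extending a theorem of Colding, Honda and Peng showed that $\bist_x=G(x,\cdot)^{1/(2-N)}$ satisfies
\[
|\nabla\bist_x|\le (N(N-2)\nu_x)^{\frac1{N-2}}
\]
at every point, for a canonical representative of the left side. They also showed that equality, or almost equality, at one point away from $x$ makes the space a cone, or almost a cone. We give a short proof of these results. It follows from the Li--Yau inequality that the heat kernel, as a function of time, crosses a Gaussian only once. This turns the gradient estimate into an inequality in one variable with an explicit remainder, from which both rigidity statements are read off. No elliptic regularity theory, blow-up or convergence of Green functions is needed. The proof also removes the uniform non-parabolicity hypothesis from the almost rigidity, which answers a question of Honda and Peng.
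\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Green function in the smooth framework}
Let $M^N$, $N\ge3$, be a complete non-parabolic Riemannian manifold with non-negative Ricci curvature, and let $G_x$ be its Green function with pole $x$. Colding \cite[Theorem 3.1]{C12} proved that $\bist_x=G_x^{1/(2-N)}$ satisfies
\[
|\nabla \bist_x|\le (N(N-2)\omega_N)^{\frac1{N-2}},\qquad \omega_N:=\frac{\pi^{N/2}}{\Gamma(\frac N2+1)},
\]
and that equality at one point of $M^N\setminus\{x\}$ occurs only in $\R^N$. His proof shows by the Bochner formula that $|\nabla\bist_x|^2G_x$ is subharmonic. It then uses the maximum principle to propagate the behavior of $|\nabla\bist_x|$ at the pole; see also the account in \cite{H24}. The later treatments known to us, for $p$-Green functions \cite{MRS,W} and under spectral Ricci bounds \cite{CCMMR}, are also elliptic and concern smooth manifolds.

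\subsection{The Green function on $\RCD$ spaces}
Let $(X,\dist,\meas)$ be an $\RCD(0,N)$ space for a real number $N>2$, with heat kernel $p(x,y,t)$. Throughout the paper we assume that the space is \emph{non-parabolic} and that the base point $x$ has \emph{finite $N$-volume density}:
\begin{equation}\label{standing}
\int_1^\infty\frac{s}{\meas(B_s(x))}\dd s<\infty,\qquad \nu_x:=\lim_{r\to0^+}\frac{\meas(B_r(x))}{r^N}<\infty .
\end{equation}
Following \cite{BS,HP}, put
\[
G_x:=\int_0^\infty p(x,\cdot,t)\dd t,\qquad \bist_x:=G_x^{\frac1{2-N}},\qquad L_x:=(N(N-2)\nu_x)^{\frac1{N-2}},
\]
with $\bist_x(x):=0$, and write $\dist_x:=\dist(x,\cdot)$.

Honda and Peng \cite{HP} carried Colding's argument over to this setting and added almost rigidity theorems, which were new even for manifolds. Their proof has three main parts. The first is a weak Bochner computation, followed by weak Harnack inequalities and a strong maximum principle for a drifted Laplacian. The second is a theory of convergence of Green functions under pointed measured Gromov--Hausdorff (pmGH) convergence. The third is a blow-up at the pole, which identifies the constant through the explicit heat kernel of a cone. To our knowledge this is the only proof available for $\RCD$ spaces. Our aim is to give a proof that needs none of these parts.

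\subsection{Main results}
For a non-negative function $f$ defined $\meas$-a.e., set
\begin{equation}\label{star}
f^*(z):=\lim_{r\to0^+}\esssup_{B_r(z)}f .
\end{equation}
The first two statements are Theorems 1.5 and 1.6 of \cite{HP}.

\begin{theorem}[Pointwise properties of $|\nabla\bist_x|$]\label{thm:point}
Assume \eqref{standing}.
\begin{enumerate}
\item (Canonical representative) For every $z\in X$,
\[
\lim_{r\to0^+}\fint_{B_r(z)}\big||\nabla\bist_x|-|\nabla\bist_x|^*(z)\big|\dd\meas=0 .
\]
In particular the averages of $|\nabla\bist_x|$ over $B_r(z)$ converge to $|\nabla\bist_x|^*(z)$.
\item (Upper semicontinuity) $|\nabla\bist_x|^*$ is upper semicontinuous on $X$.
\item (Sharp gradient estimate) $|\nabla\bist_x|^*\le L_x$ on $X$, with equality at $x$. The global Lipschitz constant of $\bist_x$ equals $L_x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigid}
Assume \eqref{standing}. Then $|\nabla\bist_x|^*(z)=L_x$ for some $z\neq x$ if and only if $(X,\dist,\meas)$ is isomorphic to the $N$-metric measure cone, with pole $x$, over an $\RCD(N-2,N-1)$ space. In this case $\bist_x=L_x\dist_x$ and $|\nabla\bist_x|^*\equiv L_x$. If moreover $x$ is $N$-regular, the space is $\R^N$ with a multiple of the Lebesgue measure.
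\end{theorem}

Fix a distance $\dist_{\mathrm{pmGH}}$ metrizing the pmGH convergence.

\begin{theorem}[Almost rigidity]\label{thm:almost}
Given $N>2$, $\eps>0$, $0<r<R$, $\nu\ge1$ and $1\le k<\infty$, there is $\delta>0$ with the following property. Assume \eqref{standing}, $\nu^{-1}\le\nu_x\le\nu$, and
\[
|\nabla\bist_x|^*(z)\ge L_x-\delta\quad\text{for some }z\in\overline B_R(x)\setminus B_r(x).
\]
Then
\begin{equation}\label{close}
\|\bist_x-L_x\dist_x\|_{L^\infty(B_R(x))}+\Big(\fint_{B_R(x)}|\nabla(\bist_x-L_x\dist_x)|^k\dd\meas\Big)^{1/k}\le\eps ,
\end{equation}
and there is an $N$-metric measure cone $C(Y)$ over an $\RCD(N-2,N-1)$ space, with pole $O$, such that
\begin{equation}\label{closecone}
\dist_{\mathrm{pmGH}}\big((X,\dist,\meas,x),(C(Y),\dist_{C(Y)},\meas_{C(Y)},O)\big)+|\nu_x-\nu_O|<\eps .
\end{equation}
\end{theorem}

This contains the almost rigidity theorem of \cite{HP} (Theorem 1.7 there, stated in full as Theorem 4.3). That theorem assumes $\nu_x\le\nu$ and $s/\meas(B_s(x))\le\varphi(s)$ on $[1,\infty)$ for a fixed integrable function $\varphi$, on which $\delta$ depends. By the Bishop--Gromov inequality the integral in \eqref{standing} is at least $1/((N-2)\nu_x)$, so any upper bound for this integral bounds $\nu_x$ from below. Hence such a bound can replace $\varphi$, as was asked in \cite[Remark 5.1]{HP}.

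\begin{corollary}[Almost rigidity to $\R^N$]\label{cor:smooth}
Given an integer $N\ge3$ and $\eps,r,R,k$ as above, there is $\delta>0$ with the following property. Let $(X,\dist,\haus^N)$ be a non-parabolic $\RCD(0,N)$ space, for instance a manifold as in Colding's theorem. Let $x\in X$, and let $Z$ be the set where $|\nabla\bist_x|^*\ge(N(N-2)\omega_N)^{\frac1{N-2}}-\delta$.
\begin{enumerate}
\item If $Z$ meets $\overline B_R(x)\setminus B_r(x)$, then \eqref{close} holds and $(X,\dist,\haus^N,x)$ is $\eps$-pmGH close to $(\R^N,\dist_{\R^N},\haus^N,0)$.
\item If $Z$ is unbounded, then $\omega_N-\eps\le\lim_{s\to\infty}s^{-N}\haus^N(B_s(x))\le\omega_N$.
\end{enumerate}
\end{corollary}

For manifolds, (1) is \cite[Theorem 1.2]{HP} without the function $\varphi$, and (2) is \cite[Corollary 1.3]{HP} without the assumption of Euclidean volume growth. As noted there, for small $\eps$ the manifold in (2) is diffeomorphic to $\R^N$ by \cite[Theorem A.1.11]{CC}.

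\subsection{Outline of the proofs and organization of the paper}
Normalize the measure so that $\nu_x=\omega_N$, and write $p_t=p(x,\cdot,t)$. The Cauchy--Schwarz inequality in time and the Li--Yau inequality give
\[
|\nabla G_x|^2\le\frac{N-2}2\,G_x\int_0^\infty p_t\,\frac{\mathrm dt}t .
\]
So we must bound $\int p_t\,t^{-1}\dd t$ in terms of $\int p_t\dd t$. A second use of the Li--Yau inequality shows that
\begin{equation}\label{intro:mono}
t\longmapsto t\log\big((4\pi t)^{N/2}p_t(y)\big)\quad\text{is non-decreasing.}
\end{equation}
For a Gaussian this function is constant. Therefore $t\mapsto p_t(y)$ crosses the Gaussian with the same time integral only once, and from below. The decreasing weight $1/t$ then favors the Gaussian, and this is the sharp estimate. Equality means that $p_t(y)$ is that Gaussian, and conservation of heat then forces $\meas(B_r(x))=\omega_Nr^N$ for all $r$. Almost equality is treated along the same lines.

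Several ideas have predecessors. Taking powers of a solution of the heat equation, changing the time, and controlling the error by a Li--Yau type inequality is a known device; see Bennett--Bez \cite{BB} and Bakry--Bolley--Gentil \cite{BBG}. The monotonicity \eqref{intro:mono} refines the Cheeger--Yau bound \cite{CY} and is related to Ni's inequality \cite{N} (Remark \ref{rem:Ni}). We have not found it, or its application to $G_x$, in the literature. Comparison of integrals by a single crossing is classical \cite{KN}. The representative \eqref{star} is the one used in \cite{HP}, and Lemma \ref{lem:leb} is the usual argument for subharmonic functions, run with the heat flow. On manifolds, Huang--Luo--Zhou \cite{HLZ} control the volume deficit by the value at the pole of the difference between $G_x$ and its Euclidean model; Lemma \ref{lem:defect} is in the same spirit.

Section \ref{sec:pre} states the results we quote; none of them concerns Green functions. Section \ref{sec:green} proves Theorem \ref{thm:point}, and Section \ref{sec:rigid} proves the rigidity statements.

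\section{Preliminary}\label{sec:pre}

\subsection{Notation and convention}
We use the basic calculus on $\RCD$ spaces \cite{GP}, including the Sobolev-to-Lipschitz property: a function in $W^{1,2}$ with $|\nabla f|\le L$ a.e.\ has an $L$-Lipschitz representative. The heat flow $P_t$ preserves constants and integrals, and its kernel is positive, symmetric and continuous. The letter $C$ denotes positive constants depending only on $N$. We abbreviate
\[
\rho:=\dist_x,\qquad B_r:=B_r(x),\qquad p_t:=p(x,\cdot,t),\qquad G:=G_x,\qquad b:=\bist_x/L_x .
\]
Multiplying $\meas$ by a constant does not change $b$. So, unless stated otherwise, \emph{we assume $\nu_x=\omega_N$}. Replacing $(\dist,\meas)$ by $(\lambda\dist,\lambda^N\meas)$ keeps this normalization and does not change $b/\rho$ or $|\nabla b|$. Put
\[
g_t(a):=(4\pi t)^{-N/2}e^{-a^2/4t},\qquad \gamma_t:=g_t(\rho),\qquad h_t:=(4\pi t)^{N/2}p_t .
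\]
For $a>0$, the substitution $s=a^2/4t$ gives
\begin{equation}\label{moments}
\int_0^\infty g_t(a)\dd t=\frac{a^{2-N}}{N(N-2)\omega_N},\qquad \int_0^\infty g_t(a)\frac{\mathrm dt}t=\frac{2a^{-N}}{N\omega_N}.
\end{equation}
Thus the definition of $b$ can be written as
\begin{equation}\label{defb}
\int_0^\infty p_t(y)\dd t=G(y)=\frac{b(y)^{2-N}}{N(N-2)\omega_N}=\int_0^\infty g_t(b(y))\dd t\qquad(y\ne x).
\end{equation}

\subsection{Geometric and analytic inequalities on $\RCD(0,N)$ spaces}
\emph{Bishop--Gromov inequality} \cite{St}. For each $y$, the ratio $\meas(B_r(y))/r^N$ is non-increasing in $r$. In particular
\[
\theta(r):=\frac{\meas(B_r)}{\omega_Nr^N}
\]
is non-increasing with $\theta(0^+)=1$, and $\int e^{-\rho^2/10t}\dd\meas\le C\meas(B_{\sqrt t})\le Ct^{N/2}$. By the layer cake formula,
\begin{equation}\label{mass}
M(t):=\int_X\gamma_t\dd\meas=\frac1{\Gamma(\frac N2+1)}\int_0^\infty\theta(\sqrt{4ts})\,s^{N/2}e^{-s}\dd s .
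\end{equation}
Hence $M$ is non-increasing, $M(0^+)=1$, and $M\equiv1$ if and only if $\theta\equiv1$.

\emph{Gaussian estimates} \cite{JLZ}. For $0<\eps\le1$ there is $C_\eps=C(N,\eps)$ such that
\begin{equation}\label{gauss}
C_\eps^{-1}e^{-\frac{\dist(y,z)^2}{(4-\eps)t}}\le\meas(B_{\sqrt t}(y))\,p(y,z,t)\le C_\eps e^{-\frac{\dist(y,z)^2}{(4+\eps)t}},\qquad
|\nabla p_t|\le\frac{Ce^{-\rho^2/5t}}{\sqrt t\,\meas(B_{\sqrt t})}\quad\text{a.e.}
\end{equation}
After enlarging $C_\eps$, this gives
\begin{equation}\label{gaussh}
C_\eps^{-1}e^{-\frac{\rho^2}{(4-\eps)t}}\le\theta(\sqrt t)\,h_t\le C_\eps e^{-\frac{\rho^2}{(4+\eps)t}},
\qquad\text{and so}\qquad \lim_{t\to0^+}t\log h_t=-\frac{\rho^2}4 .
\end{equation}

\emph{Li--Yau inequality} \cite{LY,GM,J}. If $0\le f\in L^1$ is not zero, then $u=P_tf$ satisfies $|\nabla u|^2/u-\Delta u\le Nu/2t$ a.e.\ \cite[Theorem 1.1]{J}. Applying this to $p_t=P_{t-s}p_s$ and letting $s\to0$, we get
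\begin{equation}\label{LY}
\frac{|\nabla p_t|^2}{p_t}-\Delta p_t\le\frac N{2t}\,p_t\quad\text{a.e.}
\end{equation}

\emph{Bakry--\'Emery inequality} \cite{Sa}. For $f\in W^{1,2}$ we have $|\nabla P_tf|\le P_t|\nabla f|$ a.e.

\subsection{Metric measure cones and compactness}\label{sub:cone}
The $N$-metric measure cone over $(Y,\dist_Y,\meas_Y)$ is $([0,\infty)\times Y)/(\{0\}\times Y)$ with the cone distance and the measure $r^{N-1}\mathrm dr\otimes\meas_Y$. As in \cite{HP}, $Y$ may be a point. The following facts are used only in Section \ref{sec:rigid}.
\begin{enumerate}
\item[(a)] If $\meas(B_r(x))/r^N$ is independent of $r$, then the $\RCD(0,N)$ space $X$ is isomorphic to the $N$-metric measure cone, with pole $x$, over an $\RCD(N-2,N-1)$ space \cite[Theorem 1.1]{DG1}.
\item[(b)] A sequence of pointed $\RCD(0,N)$ spaces with $\meas_i(B_1(x_i))$ bounded away from $0$ and $\infty$ has a subsequence that pmGH converges to an $\RCD(0,N)$ space \cite{EKS,GMS}.
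\item[(c)] If $\meas=\haus^N$, then $\nu_x\le\omega_N$. If a sequence of such spaces satisfies $\haus^N(B_s(x_i))\to\omega_Ns^N$ for all $s$, then it pmGH converges to $\R^N$ \cite{DG2}.
\end{enumerate}

\section{Green function}\label{sec:green}

\subsection{Elementary bounds}
For an interval $I$, put $G_I:=\int_Ip_t\dd t$ and $E_I:=\int_I|\nabla p_t|\dd t$. Non-parabolicity says that $\int_1^\infty\meas(B_{\sqrt t})^{-1}\dd t<\infty$, which also implies $t/\meas(B_{\sqrt t})\to0$ as $t\to\infty$. So \eqref{gauss} gives, for each $r>0$, as $s\to0$ and $T\to\infty$,
\begin{equation}\label{tails}
\begin{gathered}
\|E_{(0,s)}\|_{L^1}\le C\sqrt s,\qquad\|G_{(0,s)}+E_{(0,s)}\|_{L^\infty(X\setminus B_r)}\to0,\\
\|G_{(T,\infty)}+E_{(T,\infty)}+Tp_T\|_{L^\infty}\to0 .
\end{gathered}
\end{equation}
Consequently $G$ is locally Lipschitz on $X\setminus\{x\}$ and tends to $0$ at infinity, and
\begin{equation}\label{approx}
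|\nabla G|\le E_{(0,\infty)}\in L^1+L^\infty,\qquad|\nabla(G-G_{(s,T)})|\le E_{(0,s)}+E_{(T,\infty)}\quad\text{a.e.}
\end{equation}
We record two consequences of this approximation. First, $\Delta G_{(s,T)}=p_T-p_s$. Hence every compactly supported Lipschitz function $\phi$ that is constant near $x$ satisfies
\begin{equation}\label{flux}
\int_X\langle\nabla G,\nabla\phi\rangle\dd\meas=\lim_{s\to0,\,T\to\infty}\big(P_s\phi(x)-P_T\phi(x)\big)=\phi(x).
\end{equation}
Second, the Bakry--\'Emery inequality gives $|\nabla G_{(s+\tau,T+\tau)}|\le P_\tau|\nabla G_{(s,T)}|$. Letting $s\to0$ and $T\to\infty$, we obtain from \eqref{tails} and \eqref{approx} that, for each $\tau>0$,
\begin{equation}\label{submean}
|\nabla G|\le P_\tau|\nabla G|+E_{(0,\tau)}\quad\text{a.e.}
\end{equation}

\subsection{Monotonicity of the heat kernel}
\begin{proposition}\label{prop:mono}
\begin{enumerate}
\item For $0<s<t$ we have $\gamma_t\le P_{t-s}\gamma_s$ and $\gamma_t\le p_t$. In particular $b\le\rho$ and $\|p_t-\gamma_t\|_{L^1}=1-M(t)$.
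\item For each $y\in X$, the function $t\mapsto t\log h_t(y)$ is non-decreasing.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<q<1$, put $\kappa:=(1-q)N/2$ and
\[
v_t:=(4\pi t)^{-N/2}h_{qt}^q=q^{qN/2}(4\pi t)^{-\kappa}p_{qt}^q .
\]
Assertion (2) says that $h_{qt}^q\le h_t$, that is, $v_t\le p_t$. We show that $v$ is a subsolution of the heat equation with initial datum $\delta_x$.

\textbf{Step 1}. \emph{We have $v_t\le P_{t-s}v_s$ for $0<s<t$.}
Let $u_t:=p_{qt}$ and $w_t:=(u_t+\eps)^q$ with $\eps>0$. Since $u_t\in D(\Delta)$ and $|\nabla u_t|\in L^2\cap L^\infty$, the chain rule shows that $w_t-\eps^q$ lies in $D(\Delta)$ and is a $C^1$ curve in $L^2$. By $\partial_tu_t=q\Delta u_t$ and \eqref{LY},
\[
(\partial_t-\Delta)w_t=q(1-q)(u_t+\eps)^{q-1}\Big(\frac{|\nabla u_t|^2}{u_t+\eps}-\Delta u_t\Big)\le\frac\kappa t\,w_t .
\]
So for $0\le\phi\in L^1\cap L^2$, the function $J(\tau):=\int w_\tau P_{t-\tau}\phi\dd\meas$ satisfies $J'\le\kappa J/\tau$ on $(0,t)$. (The constant $\eps^q$ contributes a constant to $J$.) Thus $t^{-\kappa}w_t\le s^{-\kappa}P_{t-s}w_s$. Now let $\eps\to0$. The resulting inequality holds everywhere, since both sides are continuous.

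\textbf{Step 2}. \emph{Proof of (1).}
By \eqref{gaussh}, $v_t\to\gamma_t$ pointwise and boundedly as $q\to0$. So Step 1 gives $\gamma_t\le P_{t-s}\gamma_s$. As $s\to0$, the measures $\gamma_s\meas$ concentrate at $x$ and their mass $M(s)$ tends to $1$. Hence $P_{t-s}\gamma_s\to p_t$, and $\gamma_t\le p_t$. Integrating in $t$ gives $b\le\rho$.

\textbf{Step 3}. \emph{Proof of (2).}
Fix $q$. Since $\gamma_s=q^{qN/2}(4\pi s)^{-\kappa}\gamma_{qs}^q$, Step 2 gives
\[
0\le v_s-\gamma_s\le s^{-\kappa}(p_{qs}-\gamma_{qs})^q .
\]
For $s\le1$ we also have $v_s\le C\theta(1)^{-1}s^{-N/2}e^{-\rho^2/5s}$ by \eqref{gaussh}. Let $A\ge1$. We use the first bound, with H\"older's inequality, on $B_{A\sqrt s}$, and the second bound outside this ball:
\[
\|v_s-\gamma_s\|_{L^1}\le CA^N\big(1-M(qs)\big)^q+C\theta(1)^{-1}e^{-A^2/10}.
\]
Hence $\|v_s-\gamma_s\|_{L^1}\to0$ as $s\to0$. By Step 1 and $\gamma_s\le p_s$,
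\[
v_t\le P_{t-s}v_s\le p_t+P_{t-s}(v_s-\gamma_s),
\]
and the last term tends to $0$ pointwise as $s\to0$, by \eqref{gauss}.
\end{proof}

\begin{remark}\label{rem:Ni}
On a manifold, write $h_t=e^{-f}$. Then (2) reads $f+t\partial_tf\le0$, and \eqref{LY} reads $t|\nabla f|^2+t\partial_tf\le0$. Their sum is Ni's inequality $t(2\Delta f-|\nabla f|^2)+f-N\le0$ \cite{N}.
\end{remark}

\subsection{Sharp gradient estimate}
On $X\setminus\{x\}$ define
\[
Q:=\frac{N\omega_N}2\,b^N\int_0^\infty p_t\frac{\mathrm dt}t .
\]
This function is continuous by \eqref{gauss} and dominated convergence.

\begin{proposition}[Gradient estimate with remainder]\label{prop:grad}
Let $y\ne x$ and $a:=b(y)$. There is $t_0\in(0,\infty)$ such that
\begin{equation}\label{remainder}
1-|\nabla b|^*(y)^2\ge1-Q(y)=\frac{N\omega_Na^N}2\int_0^\infty\big|p_t(y)-g_t(a)\big|\,\Big|\frac1t-\frac1{t_0}\Big|\dd t .
\end{equation}
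In particular $b$ is $1$-Lipschitz on $X$.
\end{proposition}

\begin{proof}
Multiply \eqref{LY} by $t$ and integrate by parts in time, using $\Delta p_t=\partial_tp_t$:
\[
\int_s^Tt\,\frac{|\nabla p_t|^2}{p_t}\dd t\le Tp_T+\frac{N-2}2\int_s^Tp_t\dd t\quad\text{a.e.}
\]
Let $s\to0$ and $T\to\infty$. By \eqref{tails}, \eqref{approx} and the Cauchy--Schwarz inequality,
\[
|\nabla G|^2\le\int_0^\infty t\,\frac{|\nabla p_t|^2}{p_t}\dd t\int_0^\infty p_t\frac{\mathrm dt}t\le\frac{N-2}2\,G\int_0^\infty p_t\frac{\mathrm dt}t\quad\text{a.e.}
\]
By \eqref{defb} we have $\nabla b=-N\omega_Nb^{N-1}\nabla G$, and this inequality becomes $|\nabla b|^2\le Q$ a.e. Since $Q$ is continuous, $|\nabla b|^*(y)^2\le Q(y)$.

Next, $p_t(y)-g_t(a)$ has the sign of $t\log h_t(y)+a^2/4$, which is continuous and non-decreasing in $t$ by Proposition \ref{prop:mono}. By \eqref{defb}, $p_t(y)-g_t(a)$ has integral zero. So there is $t_0$ such that $p_t(y)\le g_t(a)$ for $t\le t_0$ and $p_t(y)\ge g_t(a)$ for $t\ge t_0$. Using \eqref{moments} and then \eqref{defb},
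\[
\frac{2(1-Q(y))}{N\omega_Na^N}=\int_0^\infty\big(g_t(a)-p_t(y)\big)\frac{\mathrm dt}t=\int_0^\infty\big(g_t(a)-p_t(y)\big)\Big(\frac1t-\frac1{t_0}\Big)\dd t .
\]
The last integrand is non-negative, which proves \eqref{remainder}.

Finally, $b\le\rho$ and $b\to\infty$ at infinity. So for $T>1$ the function $(T-\max\{b,1/T\})_+$ is constant near $x$, locally Lipschitz and compactly supported. Its gradient is at most $1$ a.e., so it is $1$-Lipschitz by the Sobolev-to-Lipschitz property. Let $T\to\infty$.
\end{proof}

\subsection{Canonical representative of $|\nabla\bist_x|$}
\begin{lemma}[Points other than the pole]\label{lem:leb}
If $z\ne x$, then $\fint_{B_r(z)}\big||\nabla b|-|\nabla b|^*(z)\big|\dd\meas\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The factor $N\omega_Nb^{N-1}$ is continuous and positive near $z$, so it suffices to prove this for $f:=|\nabla G|\in L^1+L^\infty$. Put $\ell:=f^*(z)<\infty$ and let $\tau\to0$. Since $P_\tau f$ is continuous, \eqref{submean} and \eqref{tails} give $\ell\le P_\tau f(z)+o(1)$. On the other hand, $(f-\ell)_+$ is essentially as small as we wish on a small ball around $z$. By \eqref{gauss}, the complement of that ball contributes $o(1)$ to $P_\tau(f-\ell)_+(z)$. Thus $P_\tau(f-\ell)_+(z)\to0$, and the lower bound in \eqref{gauss} yields
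\[
\frac1C\fint_{B_{\sqrt\tau}(z)}|f-\ell|\dd\meas\le P_\tau|f-\ell|(z)=2P_\tau(f-\ell)_+(z)+\ell-P_\tau f(z)\le o(1).\qedhere
\]
\end{proof}

The next lemma serves both for the pole and for the almost rigidity. Put
\[
U:=b^{2-N}-\rho^{2-N}=N(N-2)\omega_N\int_0^\infty(p_t-\gamma_t)\dd t\ge0,\qquad D(r):=r^{N-2}\fint_{B_r}U\dd\meas,
\]
and
\[
\Lambda(r):=\sup_{B_r}\frac{\rho-b}r+\big(1-\theta(r)\big)+\fint_{B_r}\big(1-\langle\nabla b,\nabla\rho\rangle\big)\dd\meas .
\]
The three terms of $\Lambda$ are non-negative, and $\Lambda\le4$.

\begin{lemma}\label{lem:defect}
For all $r>0$ we have $\Lambda(r)\le C\,D(2r)^{\frac1{2N+2}}$.
\end{lemma}

\begin{proof}
Suppose $\rho(y)-b(y)=4\sigma>0$ at some $y\in B_r$. As $\rho-b$ is $2$-Lipschitz, $\rho-b\ge2\sigma$ on $B_\sigma(y)\subset B_{2r}$. So $U\ge\sigma r^{1-N}/C$ on this ball, whose measure is at least $(\sigma/3r)^N\meas(B_{2r})$. Hence $(\sigma/r)^{N+1}\le CD(2r)$.

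It remains to show that $\rho-b\le\eta^2r$ on $B_r$ implies $\Lambda(r)\le C\eta$. We may assume that $\eta>0$ is smaller than any given constant depending on $N$. Taking $\phi=(r^N-\max\{\rho,\eta r\}^N)_+$ in \eqref{flux}, we get
\[
\int_{\{\eta r<\rho<r\}}\Big(\frac\rho b\Big)^{N-1}\langle\nabla b,\nabla\rho\rangle\dd\meas=(1-\eta^N)\,\omega_Nr^N .
\]
On this annulus $1\le\rho/b\le(1-\eta)^{-1}$. Moreover $|\langle\nabla b,\nabla\rho\rangle|\le1$ a.e., and the rest of $B_r$ has measure at most $\eta^N\omega_Nr^N$. Therefore
\[
\theta(r)\cdot\fint_{B_r}\langle\nabla b,\nabla\rho\rangle\dd\meas\ge1-C\eta>0 .
\]
Both factors lie in $(0,1]$, so both are at least $1-C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Assertion (2) is immediate from \eqref{star}. By Proposition \ref{prop:grad} and Lemma \ref{lem:leb}, only the pole remains to be considered. Let $A\ge1$ and $Ar\le1$. We bound the average of $p_t-\gamma_t$ over $B_r$ by $(1-M(t))/\meas(B_r)$ for $t\le A^2r^2$, and by $C/\meas(B_{\sqrt t})$ for larger $t$. This gives
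\[
D(r)\le\frac C{\theta(1)}\Big(A^2\big(1-M(A^2r^2)\big)+A^{2-N}\Big)+Cr^{N-2}\int_1^\infty\frac{\mathrm dt}{\meas(B_{\sqrt t})}.
\]
Letting $r\to0$ and then $A\to\infty$, we see that $D(r)\to0$, and hence $\Lambda(r)\to0$. Since $\langle\nabla b,\nabla\rho\rangle\le|\nabla b|\le1$ a.e., it follows that $\fint_{B_r}\big||\nabla b|-1\big|\dd\meas\to0$ and $|\nabla b|^*(x)=1$. In particular the Lipschitz constant of $b$ is not less than $1$.
\end{proof}

\section{Rigidity to $N$-metric measure cones}\label{sec:rigid}
By Proposition \ref{prop:mono}(1), for all $s,t>0$,
\begin{equation}\label{super}
0\le P_s(p_t-\gamma_t)\le p_{t+s}-\gamma_{t+s}.
\end{equation}
This inequality spreads information from one point to the whole space.

\subsection{Rigidity}
\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose $|\nabla b|^*(z)=1$ with $z\ne x$. By \eqref{remainder}, $p_t(z)=g_t(b(z))$ for all $t$. The limit in \eqref{gaussh} shows that $b(z)=\rho(z)$, so $p_t(z)=\gamma_t(z)$ for all $t$. Since the heat kernel is positive, \eqref{super} at $z$ forces $p_t=\gamma_t$ on $X$. Hence $M\equiv1$, so $\theta\equiv1$ by \eqref{mass}, and $X$ is a cone by (a) of Subsection \ref{sub:cone}.

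Conversely, on a cone with pole $x$ we have $\theta\equiv1$. So $M\equiv1$, $p_t=\gamma_t$ and $b=\rho$. Then $\Lambda\equiv0$ by Lemma \ref{lem:defect}, and $|\nabla b|=1$ a.e. The last assertion holds because a cone is its own tangent cone at the pole, up to a constant factor in the measure.
\end{proof}

\subsection{Almost rigidity}
\begin{proposition}\label{prop:stable}
Let $(X_i,\dist_i,\meas_i,x_i)$ be pointed $\RCD(0,N)$ spaces satisfying \eqref{standing}, and let $z_i\ne x_i$ be points with $|\nabla b_i|^*(z_i)\to1$. If $s_i\ge\rho_i(z_i)$ and $s_i/\rho_i(z_i)$ is bounded, then $\Lambda_i(s_i)\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{We have $\rho_i(z_i)/b_i(z_i)\to1$.}
It suffices to prove this along a subsequence of any given subsequence. Rescale so that $b_i(z_i)=1$; then $\rho_i(z_i)\ge1$. By \eqref{remainder}, there are $t_i>0$ with
\[
\int_0^\infty\big|p^i_t(z_i)-g_t(1)\big|\,\Big|\frac1t-\frac1{t_i}\Big|\dd t\to0 .
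\]
Along a subsequence, $1/t_i$ converges in $[0,\infty]$ and the integrand tends to $0$ a.e. Hence $h^i_t(z_i)\to e^{-1/4t}$ for a.e.\ $t$. On the other hand, \eqref{gaussh} and $\theta_i(\sqrt{2t})\le\theta_i(\sqrt t)$ give
\[
\frac{h^i_t(z_i)}{h^i_{2t}(z_i)}\le C_\eps^2\exp\Big(-\frac{c_\eps\,\rho_i(z_i)^2}t\Big),\qquad c_\eps:=\frac1{4+\eps}-\frac1{8-2\eps}>0 .
\]
For a.e.\ $t$ the left side tends to $e^{-1/8t}$, and so
\[
c_\eps\limsup_{i\to\infty}\rho_i(z_i)^2\le\frac18+2t\log C_\eps .
\]
Let $t\to0$ and then $\eps\to0$. Since $c_\eps\to1/8$, the claim follows.

\textbf{Step 2}. In any one of the spaces, let $0<\rho(z)\le r$. Integrating \eqref{super} in $t$ gives $P_{r^2}U(z)\le U(z)$. By \eqref{gauss} and doubling, $p(z,\cdot,r^2)\ge1/(C\meas(B_r))$ on $B_r$. Therefore
\[
D(r)\le Cr^{N-2}U(z)=C\Big(\frac r{\rho(z)}\Big)^{N-2}\Big(\Big(\frac{\rho(z)}{b(z)}\Big)^{N-2}-1\Big).
\]
By Step 1 we get $D_i(2s_i)\to0$, and Lemma \ref{lem:defect} concludes the proof.
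\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Here the measures are not normalized. This does not affect $b$, nor $\theta$ and $\Lambda$ if we read $\theta(s)=\meas(B_s)/(\nu_xs^N)$. If the theorem fails, there are counterexamples $(X_i,\dist_i,\meas_i,x_i)$ with points $z_i$ and $\delta_i\to0$. The constants $L_{x_i}$ are bounded away from $0$ and $\infty$. So $|\nabla b_i|^*(z_i)\to1$, and Proposition \ref{prop:stable} gives $\Lambda_i(s)\to0$ for every $s\ge R$. Since
\[
|\nabla(b_i-\rho_i)|^2\le2\big(1-\langle\nabla b_i,\nabla\rho_i\rangle\big)\le4\quad\text{a.e.},
\]
the case $s=R$ shows that \eqref{close} holds for large $i$.

Along a subsequence, $\nu_{x_i}\to\mu\in[\nu^{-1},\nu]$. As $\theta_i$ is monotone, $\theta_i(s)\to1$ for every $s>0$; that is, $\meas_i(B_s(x_i))\to\mu s^N$. By (b) of Subsection \ref{sub:cone}, a further subsequence converges to a pointed $\RCD(0,N)$ space in which the ball of radius $s$ around the base point has measure $\mu s^N$. By (a), this limit is a cone, and its pole has density $\mu$. So \eqref{closecone} also holds for large $i$, a contradiction.
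\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
If $Z$ is not empty, then Theorem \ref{thm:point} and (c) of Subsection \ref{sub:cone} give
\[
(N(N-2)\omega_N)^{\frac1{N-2}}-\delta\le L_x\le(N(N-2)\omega_N)^{\frac1{N-2}}.
\]
So, uniformly as $\delta\to0$, we have $\nu_x\to\omega_N$ and $|\nabla b|^*\to1$ on $Z$. For (1), repeat the preceding proof. Now $\mu=\omega_N$, so the limit is $\R^N$ by (c). For (2), Proposition \ref{prop:stable} with $s_i=\rho_i(z_i)$ shows that $\theta(\rho(z))\to1$ as $\delta\to0$, uniformly in the space and in $z\in Z\setminus\{x\}$. Fix $\delta$ so small that $\nu_x\theta(\rho(z))\ge\omega_N-\eps$ for all such $z$, and let $z$ tend to infinity in $Z$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBG} D. Bakry, F. Bolley, I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, \emph{Probab. Theory Related Fields} 154 (2012).
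\bibitem{BB} J. Bennett, N. Bez, Closure properties of solutions to heat inequalities, \emph{J. Geom. Anal.} 19 (2009).
\bibitem{BS} E. Bru\`e, D. Semola, Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\R^4$, arXiv:2604.14393.
\bibitem{CC} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Differential Geom.} 46 (1997).
\bibitem{CY} J. Cheeger, S.-T. Yau, A lower bound for the heat kernel, \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{C12} T. H. Colding, New monotonicity formulas for Ricci curvature and applications. I, \emph{Acta Math.} 209 (2012).
\bibitem{DG1} G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting, \emph{Geom. Funct. Anal.} 26 (2016).
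\bibitem{DG2} G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, \emph{J. \'Ec. polytech. Math.} 5 (2018).
\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, \emph{Invent. Math.} 201 (2015).
\bibitem{GM} N. Garofalo, A. Mondino, Li--Yau and Harnack type inequalities in $\RCD^*(K,N)$ metric measure spaces, \emph{Nonlinear Anal.} 95 (2014).
\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows, \emph{Proc. Lond. Math. Soc.} 111 (2015).
\bibitem{GP} N. Gigli, E. Pasqualetto, \emph{Lectures on Nonsmooth Differential Geometry}, Springer, 2020.
\bibitem{H24} S. Honda, Almost rigidity results of Green functions with non-negative Ricci curvature, arXiv:2402.14284.
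\bibitem{HP} S. Honda, Y. Peng, Sharp gradient estimate, rigidity and almost rigidity of Green functions on non-parabolic $\RCD(0,N)$ spaces, arXiv:2308.03974.
\bibitem{HLZ} Z. Huang, B. Luo, J. Zhou, Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant, arXiv:2610.36998.
\bibitem{J} R. Jiang, The Li--Yau inequality and heat kernels on metric measure spaces, \emph{J. Math. Pures Appl.} 104 (2015).
\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, Heat kernel bounds on metric measure spaces and some applications, \emph{Potential Anal.} 44 (2016).
\bibitem{KN} S. Karlin, A. Novikoff, Generalized convex inequalities, \emph{Pacific J. Math.} 13 (1963).
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{MRS} L. Mari, M. Rigoli, A. G. Setti, On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds, \emph{Amer. J. Math.} 144 (2022).
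\bibitem{N} L. Ni, The entropy formula for linear heat equation, \emph{J. Geom. Anal.} 14 (2004).
\bibitem{Sa} G. Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{St} K.-T. Sturm, On the geometry of metric measure spaces. II, \emph{Acta Math.} 196 (2006).
\bibitem{W} Y.-Z. Wang, Elliptic monotonicity formulas for $p$-Green functions, arXiv:2611.32756.
\end{thebibliography}
\end{document}
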